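# Radial Euler–Poisson flows of arbitrary mass: global entropy solutions and continuation past collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Huang, Li, Wang and Wang constructed global radial finite-energy solutions of the gravitational Euler–Poisson system for pressures $P\sim\kappa\rho^\gamma$ at high density. They require $\gamma>6/5$, and subcritical mass when $\gamma\le4/3$. We prove existence theorems with no bound on the total mass, for all $\gamma\in(1,4/3]$. The main new estimate controls the energy of gas moving outward faster than a fixed fraction of the escape velocity. It remains valid when collapse releases infinite gravitational energy.

## 1. Setting and results

We study

$$
(r^2\rho)_t+(r^2\rho u)_r=0,\qquad (r^2\rho u)_t+\big(r^2(\rho u^2+P)\big)_r=2rP-\rho x, \tag{1.1}
$$

where $x(t,r)=m(t)+\int_0^r\rho\,y^2dy$ is the enclosed mass and $\Phi_r=x/r^2$. Here $m(t)\ge0$ is a possible point mass at the origin. All masses and energies are divided by $4\pi$.

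The pressure is as in [1]. Thus $P\in C^1[0,\infty)\cap C^4(0,\infty)$, with $P'>0$ and $2P'+\rho P''>0$ for $\rho>0$, and for $0\le i\le4$:

- near $0$, $P=\kappa_1\rho^{\gamma_1}(1+\mathcal P_1)$ with $\gamma_1\in(1,3)$ and $|\mathcal P_1^{(i)}|\le C\rho^{\gamma_1-1-i}$;
- near $\infty$, $P=\kappa\rho^{\gamma}(1+\mathcal P_2)$ with $\gamma\le\gamma_1$ and $|\mathcal P_2^{(i)}|\le C\rho^{-\epsilon-i}$.

We allow every $\gamma\in(1,4/3]$. For $\gamma>4/3$, [1] already has no mass restriction. White dwarfs have $\gamma=4/3$. Put

$$
c=\sqrt{P'},\quad k=\int_0^\rho\frac{c}{\rho}\,d\rho,\quad e=\int_0^\rho \frac P{\rho^2}\,d\rho,\quad w=u+k,\quad z=u-k,\quad\theta=\frac{\gamma-1}2 .
$$

Then $c\asymp k$ and $e\asymp P/\rho\asymp k^2$ for all $\rho>0$. With $d\mu=\rho r^2dr$, let

$$
\mathcal K=\tfrac12\int u^2d\mu,\quad \mathcal U=\int e\,d\mu,\quad \mathcal W=\tfrac12\int_0^\infty \frac{x^2}{r^2}dr,\quad E=\mathcal K+\mathcal U-\mathcal W .
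$$

Write the weak entropy pair generated by a function $\psi(s)$ as $\eta^\psi=\rho H^\psi$, $q^\psi=\rho(uH^\psi+J^\psi)$. The quantity $H^\psi$ is an average of $\psi$ over $[z,w]$. For $\psi=s$ and $\psi=s^2/2$, the pair $(H,J)$ equals $(u,P/\rho)$ and $(u^2/2+e,\,uP/\rho)$ respectively.

*Data* are triples $(m_0,\rho_0,u_0)$ with $M=x_0(\infty)<\infty$ and $\int_{r>d}(u_0^2+e)\,d\mu_0<\infty$ for all $d>0$. They have *finite energy* if $m_0=0$ and $\mathcal K_0+\mathcal U_0+\mathcal W_0<\infty$.

**Definition.** An *entropy solution* on $[0,T)$ has $x\ge0$ continuous for $r>0$, has $(\rho,\rho u)$ weakly continuous in $t$, attains the data, and satisfies the following on $r>0$.

1. For each $d>0$, $\int_{r>d}(u^2+e)\,d\mu$ is locally bounded in $t$.
2. $x_r=r^2\rho\ge 0$, $x_t=-r^2\rho u$, and $x(t,\infty)=M$.
3. For every smooth convex Lipschitz $\psi$, in distributions and with the initial term,
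$$
(r^2\eta^\psi)_t+(r^2q^\psi)_r\le 2r\rho\,(J^\psi-uJ^{\psi'})-\rho xH^{\psi'} .
$$

The choices $\psi=\pm1,\pm s$ give (1.1), with $m(t)=x(t,0+)$. A *finite-energy solution* is an entropy solution with $m\equiv0$, with $\mathcal K+\mathcal U+\mathcal W$ locally bounded, and with $E(t)\le E_0$. It satisfies the weak formulation up to the origin used in [1, Definition 2.2 and Remark 2.2]; see §7.

### Previous results

The best general existence theorem is [1, Theorem 2.3], which extends Chen–He–Wang–Yuan [2]. It gives a global finite-energy weak solution if $\gamma=4/3$ and $M$ is below the Chandrasekhar mass $M_{\rm ch}$, or if $6/5<\gamma<4/3$ and $M$ is below an energy-dependent mass.

Cheng–Cheng–Lin [3] found the variational thresholds for polytropes. Carrillo–Charles–Chen–Yuan [4] treat Riesz interactions, again with critical-mass conditions. The range $\gamma\le6/5$ is stated as open in [2], although special expanding solutions exist there [5].

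Collapse does occur. Guo–Hadžić–Jang [6] construct special solutions with mass absorption at the origin for $\gamma<4/3$. Gong Chen and Lin [7] construct collapsing white dwarfs with mass just above $M_{\rm ch}$. Absorption at the origin for pressureless flow is studied in [8]. I know of no existence theorem for (1.1) with general energy-class data of supercritical mass, or with general data around a point mass.

### New results

Define the *bound mass*

$$
M_b=\inf\big\{x_0(R):\ 0<R\le\infty,\ \ z_0\ge\sqrt{2x_0/r}\ \ \mu_0\text{-a.e. on } r>R\big\}\le M .
$$

Let $\Gamma_M(S)$ be the supremum of $\mathcal W[\rho]$ over densities with mass at most $M$ and $\mathcal U[\rho]\le S$.

**Theorem 1 (global finite-energy solutions).** Finite-energy data have a global finite-energy solution, with $\mathcal K+\mathcal U+\mathcal W$ bounded uniformly in time, in each of these cases:

- (a) $\gamma=4/3$ and $M_b<M_{\rm ch}$;
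- (b) $\gamma>6/5$ and $E_0<S-\Gamma_M(S)$ for some $S\ge\mathcal U_0$;
- (c) $P=\kappa\rho^{6/5}$, $\mathcal U_0\le S_*$ and $E_0<\frac25S_*$, where $S_*=\frac\pi2(\frac9{10})^{3/2}(5\kappa)^{5/2}$;
- (d) $M_b=0$, for any $\gamma\in(1,4/3]$.

Cases (a), (c) and (d) allow arbitrarily large $M$. Case (b) is the potential-well argument of [1, 3] in general form. The proof of [1, Lemma 5.1] shows that the hypothesis of [1] for $\gamma<4/3$ implies (b). So Theorem 1 contains [1, Theorem 2.3] for $\gamma\le4/3$, and adds the entropy inequalities.

The next three theorems allow collapse. For $0<\alpha<1$ define the *escaping energy*

$$
\mathcal E_\alpha=\int H^{\Psi_\alpha}d\mu,\qquad \Psi_\alpha(s)=\Big(\frac{s_+^2}2-\frac{\alpha x}r\Big)_+ .
$$

Only gas with $w>\sqrt{2\alpha x/r}$ contributes, and $\mathcal E_\alpha\le\mathcal K+\mathcal U$. Set

$$
m_\sharp=0\ \text{ if }\gamma<\tfrac43,\qquad m_\sharp=96\big(\tfrac{10}{27}\big)^{5/2}\kappa^{3/2}\ \text{ if }\gamma=\tfrac43 .
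$$

In the second case $m_\sharp<M_{\rm ch}$; see §2.

**Theorem 2 (global solutions around a point mass).** Let $m_0>m_\sharp$, and let $\mathcal E_\alpha(0)<\infty$ for some $\alpha<1$. Then, whatever the total mass, there is a global entropy solution with $m(t)\ge m_0$. For some $\alpha'<1$ it satisfies $\mathcal E_{\alpha'}(t)\le Ce^{Ct}$.

The kinetic and internal energies of these data may be infinite. For $\gamma<4/3$ the point mass may be arbitrarily small.

**Theorem 3 (all finite-energy data).** Let $\gamma>6/5$. Finite-energy data of any mass have a finite-energy solution on an interval $[0,T_c)$, $0<T_c\le\infty$. If $T_c<\infty$, the following hold.

- (i) $\mathcal W(t)\to\infty$ as $t\uparrow T_c$. If $\gamma=4/3$, then $m_c:=\inf_{d>0}\liminf_{t\uparrow T_c}x(t,d)\ge M_{\rm ch}$.
- (ii) Suppose $m_c>m_\sharp$, which is automatic if $\gamma=4/3$. Then the solution extends to a global entropy solution with $m(t)\ge m_c$ for $t\ge T_c$, unless it ejects infinite energy:
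$$
\sup_{d>0}\ \limsup_{t\uparrow T_c}\int_{r>d}H^{\Psi_\alpha}d\mu=\infty\quad\text{for every }\alpha<1. \tag{1.2}
$$
- (iii) For white dwarfs and for $P=\kappa\rho^{4/3}$, a global extension always exists when $M=M_{\rm ch}$.

**Theorem 4 (the range $\gamma<6/5$).** Let $1<\gamma<6/5$ and $p=\frac{\gamma-1}{4-3\gamma}$. Consider finite-energy data of any mass such that $x_0^{1+2p}/r\to\infty$ as $r\to0$, and $w_0\le-x_0^{-p}$ $\mu_0$-a.e. near $r=0$. They have a global entropy solution, with $m(t)>0$ for $t>0$. Such data are dense among all finite-energy data for the topology of $(\rho,\sqrt\rho\,u,\nabla\Phi)$ in $(L^1\cap L^\gamma)\times L^2\times L^2$.

**What is not proved.** I do not know whether (1.2) can occur, or how to continue general solutions with $m_c=0$. I claim neither uniqueness nor monotonicity of $m(t)$. Unlike those of [1], the solutions are not constructed as Navier–Stokes–Poisson limits.

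## 2. Quoted results

**(Q1)** (Chen–LeFloch [9].) The function $H^\psi$ is the average of $\psi$ against a probability density supported in $[z,w]$. For data with $|u|+k\le B$, the homogeneous one-dimensional Euler system has a global weakly continuous solution with the same bound. It satisfies the entropy inequalities, with initial term, for all convex weak entropies.

**(Q2)** ([1, Theorem 2.2], valid for all $\gamma\in(1,\gamma_1]$.) Suppose $\rho_n^{\gamma+1}+\rho_n|u_n|^3$ is bounded in $L^1_{\rm loc}$, and $\partial_t\eta_n^\psi+\partial_rq_n^\psi$ is compact in $W^{-1,1}_{\rm loc}$ for each $\psi\in C_c^\infty$. Then a subsequence of $(\rho_n,\rho_nu_n)$ converges in $L^1_{\rm loc}$.

This result is local in $(t,r)$. Its second hypothesis holds if the entropy productions are locally uniformly bounded measures.

**(Q3)** For radial densities of mass $M$,

$$
\mathcal W\le\tfrac23\big(\tfrac2\pi\big)^{2/3}\Big(\int\rho^{6/5}r^2dr\Big)^{5/3},\qquad
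\mathcal W\le3\kappa\Big(\frac M{M_{\rm ch}}\Big)^{2/3}\int\rho^{4/3}r^2dr .
$$

The first is the dual form of the sharp Sobolev inequality. The second holds with best constant by [3, Theorem 3.1]. The first inequality and Hölder's inequality therefore give $M_{\rm ch}\ge\frac\pi2(9\kappa/2)^{3/2}>14\kappa^{3/2}$, whereas $m_\sharp<8.1\kappa^{3/2}$.

## 3. Weak entropies for a general pressure

Regard $\ell=\sqrt{\rho c}$ as a function of $k$. The hypotheses on $P$ give

$$
0<\frac{k\ell'}{\ell}=\frac k{2c}\Big(1+\frac{\rho P''}{2P'}\Big)\le C. \tag{3.1}
$$

For smooth $\psi$ and $Q=\rho J$, the entropy relations read $Q_\rho=c^2H_u$ and $Q_u=\rho^2H_\rho$. Also $\partial_uH^\psi=H^{\psi'}$ and $\partial_uJ^\psi=J^{\psi'}$. Hence $F_\pm=H\pm J/c$ satisfy

$$
(\partial_k\mp\partial_u)(\ell F_\pm)=\ell'F_\mp,
$$

and $F_\pm\to\psi(u)$ locally uniformly as $k\to0$. Integrating,

$$
\ell(k)F_\pm(k,u)=\int_0^k\ell'(\sigma)F_\mp\big(\sigma,u\pm(k-\sigma)\big)d\sigma. \tag{3.2}
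$$

We solve (3.2) as Kac solved the telegraph equation [10]. Let $k_0=k$ and $\ell(k_{i+1})=U_i\,\ell(k_i)$, where the $U_i$ are independent and uniform on $(0,1)$. Put $X=\sum_{i\ge0}(-1)^i(k_i-k_{i+1})$. Then $|X|\le k$ and $X\ge k-2k_1$. Iterating (3.2) gives $F_\pm=\mathbb E\,\psi(u\pm X)$, that is,

$$
H^\psi=\tfrac12\mathbb E[\psi(u+X)+\psi(u-X)],\qquad J^\psi=\tfrac c2\mathbb E[\psi(u+X)-\psi(u-X)]. \tag{3.3}
$$

By (Q1), $X$ has a density. So (3.3) extends to locally bounded measurable $\psi$, and $|J^\psi|\le cH^{|\psi|}$.

For a level $\zeta<w$ we write

$$
D=w-\zeta,\qquad h=H^{\mathbf 1_{s>\zeta}},\qquad j=J^{\mathbf 1_{s>\zeta}} .
$$

**Lemma 5.** The following hold with $C$ depending only on $P$.

- (i) If $\psi$ is convex, then $\eta^\psi$ is convex in $(\rho,\rho u)$.
- (ii) If $\psi$ is nondecreasing, then $J^\psi\ge0$. If it is also convex, then $J^\psi\le Ck^2H^{\psi'}$.
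- (iii) If $\psi$ is nondecreasing and vanishes on $(-\infty,\zeta]$, then $0\le cH^\psi-J^\psi\le CDH^\psi$. If also $u\le\zeta$, then $kH^\psi\le CJ^\psi$.
- (iv) $Dh\le CH^{(s-\zeta)_+}$.

*Proof.* In (i)–(iii) we may take $\psi$ smooth.

(i) With $v=1/\rho$ we have $H_{uu}=H^{\psi''}$, $H_{uv}=-\rho J^{\psi''}$ and $H_{vv}=\rho^2c^2H^{\psi''}$. Since $|J^{\psi''}|\le cH^{\psi''}$, $H$ is convex in $(v,u)$. Its perspective function $\eta$ is therefore convex.

(ii) The sign follows from $Q=\int_0^\rho c^2H^{\psi'}d\rho$. For convex $\psi$, use $J^\psi=J^{\psi-\psi(z)}$ and $0\le\psi(s)-\psi(z)\le2k\psi'(s)$ on $[z,w]$.

(iii) The case $D>k$ is immediate. Let $D\le k$, which means $u\le\zeta$. We have

$$
(\partial_k+\partial_u)H=\partial_uF_+\ge0,\qquad(\partial_k+\partial_u)Q=\ell^2\partial_uF_+ .
$$

Integrate from $(k-D/2,\,u-D/2)$, where $H=Q=0$. This gives $Q\ge\ell(k-D/2)^2H$. By (3.1), $J\ge(1-D/2k)^C\,cH$, and both claims follow.

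(iv) We show that $h\asymp\min\{1,\ell(D)/\ell(k)\}$. The lower bound follows from $h\ge\frac12\mathbb P(k_1<D/2)$ and (3.1).

For the upper bound let $D<k$, $\psi=\mathbf 1_{s>\zeta}$ and $f(\sigma)=\ell(\sigma)F_+(\sigma,w-\sigma)$. By (ii) and (iii), $F_-\le C(D/\sigma)F_+$ at $(\sigma,w-\sigma)$. So (3.2) gives $f'\le CD\sigma^{-2}f$. Hence $\ell(k)h\le f(k)\le Cf(D)\le C\ell(D)$.

Replacing $D$ by $D/2$ therefore changes $h$ by a bounded factor. Now use $(s-\zeta)_+\ge\frac D2\mathbf 1_{s>\zeta+D/2}$. ∎

The reflection $(s,u)\mapsto(-s,-u)$ preserves $H$ and reverses $J$. It gives mirror statements for nonincreasing $\psi$.

## 4. The approximate problem

Fix $0<\varepsilon\le\delta$ and $m\ge0$. For $r\in\mathbb R$ put

$$
A=\max(r,\varepsilon)^2,\quad a=A'/A,\quad d\mu=A\rho\,dr,\quad x=m+\int_{-\infty}^rd\mu,\quad g=xr^{-2}\mathbf 1_{r>\delta}.
$$

Thus a small ball is replaced by an infinite pipe. A *nozzle solution* is weakly continuous and compactly supported, has $|u|+k$ bounded, and satisfies, with initial term,

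$$
\partial_t\eta^\psi+\partial_rq^\psi\le\Sigma^\psi:=-\rho\big[au(H^\psi+J^{\psi'})+gH^{\psi'}\big] \tag{4.1}
$$

for all smooth convex $\psi$. Then $x$ is Lipschitz and $x_t=-A\rho u$.

Let $\Psi(t,r,s)$ be locally Lipschitz and convex in $s$. It may also depend on $(t,r)$ through $x$. Then, for every $t$,

$$
\Big[\int H^\Psi d\mu\Big]_0^t\le\int_0^t\!\!\int\mathcal S[\Psi]\,d\mu\,dt, \tag{4.2}
$$

$$
\mathcal S[\Psi]=H^{\Psi_t}+uH^{\Psi_r}+J^{\Psi_r}+A\rho J^{\Psi_x}+a(J^\Psi-uJ^{\Psi_s})-gH^{\Psi_s}.
$$

For $\Psi=\varphi(t,r)\psi(s)$ with $\varphi\ge0$, this is (4.1) tested with $A\varphi$. Lemma 5(i) and weak lower semicontinuity give it at every $t$. The general case follows by mollifying $\Psi$ and approximating the convolution in $(t,r)$ by Riemann sums. The term with $\Psi_x$ comes from the chain rule.

For a weight $\omega(r,x)\ge0$,

$$
\mathcal S[\omega\Psi]=\omega\mathcal S[\Psi]+\omega_r(uH^\Psi+J^\Psi)+\omega_xA\rho J^\Psi. \tag{4.3}
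$$

The next lemma is an entropy version of the invariant regions used for radial flow in [11].

**Lemma 6 (barriers).** Let $\zeta(t,r,x)$ be locally Lipschitz. The bound $w\le\zeta$ ($\mu$-a.e.) is preserved if

$$
\zeta_t+(u+c)\zeta_r+A\rho c\,\zeta_x+acu+g\ge0\quad\text{on }\{w>\zeta\}. \tag{4.4}
$$

The bound $z\ge\zeta$ is preserved if

$$
\zeta_t+(u-c)\zeta_r-A\rho c\,\zeta_x-acu+g\le0\quad\text{on }\{z<\zeta\}. \tag{4.5}
$$

One may replace $u$ by $\zeta-k$ in (4.4) and by $\zeta+k$ in (4.5). The first statement may be restricted to $\{x<x_1\}$, and the second to $\{x>x_1\}$.

*Proof.* For $\Psi=(s-\zeta)_+$,

$$
\mathcal S[\Psi]=-(\zeta_t+u\zeta_r+g)h-(\zeta_r+A\rho\zeta_x+au)j+aJ^\Psi .
$$

All coefficients are bounded. By Lemma 5, $j-ch$, $Dh$ and $J^\Psi$ are $O(H^\Psi)$. Since $u=\zeta-k+D$, either form of (4.4) gives $\mathcal S[\Psi]\le CH^\Psi$. Gronwall's inequality gives $H^\Psi=0$. The lower bound on $h$ in Lemma 5(iv) then gives $w\le\zeta$.

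To localize, use $\omega=(x_1-x)_+$ in (4.3). The second statement is the mirror image of the first. ∎

**Lemma 7.** Compactly supported data with $|u|+k$ bounded have a nozzle solution on every interval $[0,T]$.

*Proof. Local existence.* Let $M$ be the total mass. Alternate the homogeneous flow (Q1), for a time $\tau$, with the map

$$
(\rho,u)\mapsto(\rho e^{-\tau au},\,u-\tau g),
$$

using $\min(x,M)$ in $g$. Each step raises a bound $B$ for $|u|+k$ by at most $C\tau(1+B^2)$, provided $\tau B\le1$. So $V^\tau=(\rho,\rho u)$ is uniformly bounded, with uniformly bounded support, for a time depending only on the initial bound and the fixed parameters.

Each jump of $\eta^\psi$ equals $\tau\Sigma^\psi+O(\tau^2)$. The entropy productions are therefore bounded measures, first for convex $\psi$ and then, by taking differences, for all smooth $\psi$. By (Q2), $V^\tau\to V$ strongly along a subsequence.

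We also need convergence at the jump times. Let $\tilde V^\tau(t)$ be the weak trace of $V^\tau$ at the end of the homogeneous step containing $t$. The equations give $\tilde V^\tau\rightharpoonup V$. Energy decreases during each homogeneous step, so

$$
\limsup\iint\eta^{s^2/2}(\tilde V^\tau)\le\iint\eta^{s^2/2}(V).
$$

Strict convexity of the energy gives $\tilde V^\tau\to V$ strongly. Hence $V$ satisfies (4.1). Mass is conserved, so the truncation of $x$ is inactive. Such solutions can be concatenated by lower semicontinuity.

*A priori bound.* Choose $\rho_1$ so large that every $\bar\rho\ge\rho_1$ satisfies $\bar c\ge M/\delta^2$ and $(k-\bar k)(c-\bar c)\ge0$ for all $\rho$. Bars denote values at $\bar\rho$.

Put $\bar\rho=\Lambda e^t/A$ and $\zeta=-\bar k$, with $\Lambda$ large. As long as the support lies in $r\le(\Lambda/\rho_1)^{1/2}$, the left side of (4.5) with $u=k-\bar k$ equals

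$$
-\bar c+g-a\big[(k-\bar k)(c-\bar c)+c\bar c\big]\le0 .
$$

Thus $z\ge-W(t)$, where $W=k(\Lambda e^t/\varepsilon^2)$. On $\{w>W\}$ we then have $u\ge0$, so (4.4) gives $w\le W$.

The support therefore grows by at most $C_T\Lambda^\theta$ up to time $T$. Since $\theta<1/2$, the condition on the support persists when $\Lambda$ is large. The local solution thus continues to time $T$. ∎

## 5. Passage to the limit

Given data, let $G_n=\{1/n<r<n,\ \rho_0+|u_0|\le n\}$. We use nozzle solutions on $[0,n]$ with data $(\rho_0\mathbf 1_{G_n},u_0)$ and parameters $\varepsilon_n\le\delta_n=1/(2n)$ and $m_n\to m_0$. The total mass will always be at most $M$.

**Lemma 8.** Suppose that for each $d>0$, uniformly for large $n$,

$$
\sup_{t\le T}\int_{r>d}(u^2+k^2)\,d\mu_n\le C_d . \tag{5.1}
$$

Then

$$
\int_0^T\!\!\int_{r>d}(P+k^3)\,d\mu_n\,dt\le C_d. \tag{5.2}
$$

Suppose also that, for each compact interval $I\subset(0,\infty)$,

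$$
\int_0^T\!\!\int_I|u|^3d\mu_n\,dt\le C_I . \tag{5.3}
$$

Then a subsequence converges to an entropy solution. The convergence of $x_n$ is locally uniform, and that of $(\rho_n,\rho_nu_n)$ is weak at every time.

*Proof.* Let $\phi(r)$ increase from $0$ at $d/2$ to $1$ at $d$. As in the interaction estimate of [12], take $\Psi=-\phi xs$. Then

$$
\mathcal S[\Psi]=-x\phi'(u^2+P/\rho)-\phi r^2P-a\phi xP/\rho+g\phi x\le-\phi r^2P+C_d .
$$

Together with $k^3\le C(1+P)$, this proves (5.2).

For convex Lipschitz $\psi$, the terms $\eta^\psi$, $q^\psi$ and $\Sigma^\psi$ are locally $O(\rho(1+u^2+k^2))$. By (4.1) the entropy productions are locally bounded measures. Every $\psi\in C_c^\infty$ is a difference of smooth convex Lipschitz functions. So (Q2) gives a.e. convergence along a subsequence.

By (5.2) and (5.3), $\rho_n(1+u_n^2+k_n^2)$ is locally equi-integrable. It tends to $0$ in $L^1_{\rm loc}$ on the limiting vacuum set. Hence the entropy inequalities pass to the limit.

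The equations and (5.1) give equicontinuity of $x_n$ and weak equicontinuity in time of $(\rho_n,\rho_nu_n)$. Finally, testing the mass equation with a cutoff gives

$$
\mu_n(t)(r>2R)\le\mu_0(r>R)+C/R,
$$

so $x(t,\infty)=M$. ∎

If the bounds hold for every $T$, a diagonal argument gives a global solution. Bounds on nonnegative convex entropies pass to the limit at every time by lower semicontinuity.

## 6. The escaping energy: proof of Theorem 2

Geometric focusing increases $w$ along outgoing characteristics. These characteristics also cross mass at the rate $r^2\rho c$, which raises the escape velocity. The next lemma shows that this effect, together with gravity, compensates for the focusing.

**Lemma 9.** Let $0<\alpha<1$ and $\alpha^{3/2}\underline m>m_\sharp$. Take $\delta=\varepsilon$ and

$$
\zeta=\sqrt{2\alpha x/\max(r,\varepsilon)},\qquad\Psi=\tfrac12(s_+^2-\zeta^2)_+ .
$$

There are $N$ and $C$, depending only on $P,\alpha,\underline m$, such that

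$$
\mathcal S[\Psi]\le NA\rho J^\Psi+C(1+H^\Psi)\qquad\text{wherever }x\ge\underline m .
$$

*Proof.* If $w\le\zeta$, then $\mathcal S[\Psi]=0$. If $r<\varepsilon$, then $\mathcal S[\Psi]=A\rho J^{\Psi_x}\le0$. So let $w>\zeta$ and $r>\varepsilon$. Put $\xi=k/\zeta$ and $y=\rho r^3/x$. Since $\Psi_s=s\mathbf 1_{s>\zeta}$,

$$
r\mathcal S[\Psi]=\tfrac12\zeta^2\big(uh+j-yj-\alpha^{-1}H^{\Psi_s}\big)+2J^\Psi-2uJ^{\Psi_s}. \tag{6.1}
$$

The symmetry in (3.3) gives $H^{\Psi_s}\ge\max(u,\zeta)\,h$. Also $j\ge0$ and $J^{\Psi_s}\ge0$.

We first claim that there is $\rho_*$ such that

$$
4\xi\le3+k/c+y\quad\text{and}\quad\xi^6\le C\rho r^3\qquad\text{for }\rho\ge\rho_* . \tag{6.2}
$$

Indeed, $y=8\alpha^3x^2\rho k^{-6}\,\xi^6$. As $\rho\to\infty$ we have $k/c\to1/\theta\ge6$. Moreover $\rho k^{-6}$ tends to $(48\kappa)^{-3}$ if $\gamma=4/3$, and to $\infty$ if $\gamma<4/3$. By calculus,

$$
\max_{\xi>0}(4\xi-\beta\xi^6)<9\iff\beta>\tfrac23\big(\tfrac{10}{27}\big)^5 .
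$$

For $\beta=\alpha^3\underline m^2/(24\kappa)^3$, this condition is exactly $\alpha^{3/2}\underline m>m_\sharp$. This proves (6.2).

Fix a small $\nu\in(0,1)$, determined in Case 1.

*Case 1: $k\le\nu\zeta$.* Here $u>0$ and $j\le ch\le C\nu H^{\Psi_s}$. By Lemma 5(ii), $J^\Psi\le C\nu^2\zeta^2H^{\Psi_s}$. Thus, for small $\nu$,

$$
r\mathcal S[\Psi]\le\tfrac12\zeta^2H^{\Psi_s}(1+C\nu-\alpha^{-1})\le0 .
$$

*Case 2: $k>\nu\zeta$ and $\rho\le\rho_*$.* Then $k$, $\zeta$ and $1/r$ are bounded. The last term of (6.1) is nonpositive for $u\ge0$ and bounded for $-k<u<0$. Hence $\mathcal S[\Psi]\le C(1+H^\Psi)$.

In the remaining cases $\xi>\nu$ and $\rho>\rho_*$. By (6.2), it suffices to prove $r\mathcal S[\Psi]\le C\xi J^\Psi$.

*Case 3: $u\ge\zeta$.* Then $r\mathcal S[\Psi]\le\frac12\zeta^2c+2J^\Psi$. The function $\Psi-\zeta(s-\zeta)_+$ is nondecreasing, so $J^\Psi\ge\zeta J^{(s-\zeta)_+}$. The last factor is nondecreasing in $u$. At $u=\zeta$ it is at least $k^2/C$, by Lemma 5(iii) and (iv). Therefore $\zeta^2c\le CJ^\Psi$, which suffices.

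*Case 4: $u<\zeta<w$.* Now $u=\zeta-k+D$ with $0<D<k$. Put $y_1=\min(y,4\xi)$. By Lemma 5(iii),

$$
j=ch+O(Dh),\qquad J^{\Psi_s}=\zeta j+J^{(s-\zeta)_+}=\zeta ch+O(kDh).
$$

In (6.1) use $H^{\Psi_s}\ge\zeta h$, $y\ge y_1$ and $-u\le k-\zeta$. This gives

$$
r\mathcal S[\Psi]\le\tfrac12\zeta^2ch\,\big[4\xi-3-k/c-y_1\big]+2J^\Psi+Ck^2Dh .
$$

The bracket is nonpositive by (6.2). By Lemma 5(iii) and (iv), $k\zeta Dh\le CkH^\Psi\le CJ^\Psi$. Hence $k^2Dh\le C\xi J^\Psi$, as required. ∎

**Proof of Theorem 2.** Since $\mathcal E_\alpha$ decreases with $\alpha$, we may assume $\alpha^{3/2}m_0>m_\sharp$. Take $\varepsilon_n=\delta_n$ and $m_n=m_0+\mu_0(G_n^c)$. Then $x_n\ge m_0$ everywhere and $x_n(0,\cdot)\ge x_0$. In particular, the initial escaping energies are at most $\mathcal E_\alpha(0)$.

Fix a compact interval $I\subset(0,\infty)$. Let $\varpi\ge1$ be bounded with $\varpi'=-\mathbf 1_I$, and put $\omega=e^{-(N+1)x}\varpi(r)$. By (4.3) and Lemma 9,

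$$
\mathcal S[\omega\Psi]\le C(1+H^\Psi)-\omega A\rho J^\Psi-e^{-(N+1)x}\mathbf 1_I\,uH^\Psi .
$$

If $u<0$ and $H^\Psi\ne0$, then $|u|H^\Psi\le kH^\Psi\le CJ^\Psi$ by Lemma 5(iii). On $I$ this term is absorbed by $\omega A\rho J^\Psi$ when $\rho$ is large. Otherwise it is at most $CH^\Psi$. The weight $\omega$ is bounded above and below, so Gronwall's inequality gives

$$
\int H^\Psi d\mu_n(t)+\int_0^t\!\!\int_Iu_+H^\Psi\,d\mu_n\,dt\le C_Ie^{C_It}.
$$

For $u\ge0$, (3.3) gives $H^\Psi\ge\frac12(u^2/2+e)-\zeta^2/2$. Since $\zeta$ is bounded on $I$,

$$
\int_0^T\!\!\int_Iu_+(u^2+k^2)\,d\mu_n\,dt\le C_{I,T}. \tag{6.3}
$$

Now let $\phi$ vanish to the left of $I$, with $\phi'=\mathbf 1_I$. Then

$$
\mathcal S[\phi s^2/2]=\mathbf 1_I\,u\,(u^2/2+e+P/\rho)-\phi gu .
$$

The first term is controlled by (6.3) where $u>0$, and is at most $-\frac12\mathbf 1_I|u|^3$ where $u<0$. The second is at most $C_I\phi(1+u^2)$. Gronwall's inequality gives (5.1) and (5.3). Lemma 8 completes the proof. ∎

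## 7. Finite-energy solutions: proof of Theorem 1

Take $m_n=0$. Let $\mathcal K_n,\mathcal U_n$ be the energies on the whole line, and let $\mathcal W_n=\frac12\int_{\delta_n}^\infty x^2r^{-2}dr$. We have $\mathcal S[s^2/2]=-gu$ and $\mathcal W_n'=-\int gu\,d\mu_n$. Therefore

$$
(\mathcal K_n+\mathcal U_n)(t)\le Y_n(t):=E_n(0)+\mathcal W_n(t). \tag{7.1}
$$

The function $Y_n$ is continuous, $Y_n(0)\le\mathcal K_0+\mathcal U_0$, and $E_n(0)\to E_0$.

**Choice of $\varepsilon_n$.** For fixed $n$, we have $Y_n\le B_n:=\mathcal K_0+\mathcal U_0+nM^2$, independently of $\varepsilon_n$. For $t\le n$, the mass in $r<-L$ is at most $n\sqrt{2MB_n}/L$. By Hölder's inequality, the mass in $[-L,\varepsilon_n]$ is at most $C_n(\varepsilon_n^2(L+1))^{1-1/\gamma}$.

Choosing $L$ and then $\varepsilon_n$, we arrange that $Mx(t,\varepsilon_n)/\delta_n\le1/n$ for $t\le n$. Let $\hat x$ be the enclosed mass of $\hat\rho=\rho\mathbf 1_{r>\varepsilon_n}$. Then, for $\delta_n\le d\le\infty$,

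$$
\tfrac12\int_{\delta_n}^d\frac{x^2}{r^2}dr\le\tfrac12\int_0^d\frac{\hat x^2}{r^2}dr+\frac1n,\qquad \hat x\le C(M+\mathcal U_n)^{1/\gamma}r^{3-3/\gamma}. \tag{7.2}
$$

**A bound on $Y_n$ gives a solution.** Suppose $Y_n\le S$ on $[0,T]$. Then (5.1) and (5.2) hold.

For (5.3) we use the entropy $s|s|$ of Lions–Perthame–Tadmor [13]. Take $\Psi=\frac12(s^2-\phi s|s|)$, where $\phi$ increases from $0$ to $1$, vanishes for $r\le d$, and has $\phi'>0$ on $I$. Computing explicitly for $|u|\ge k$, and using (3.3) for $|u|<k$, we find

$$
\mathcal S[\Psi]\le-gu-\tfrac12\phi'|u|^3+C\mathbf 1_{r>d}(k^3+|u|+k).
$$

The first term integrates to $\mathcal W_n(T)-\mathcal W_n(0)$, so (5.3) follows. Lemma 8 gives an entropy solution with $\mathcal K+\mathcal U+\mathcal W$ bounded. By (7.2), $m\equiv0$.

If $\gamma>6/5$, (7.2) bounds the contribution of $r<d$ to $\mathcal W_n$ by $Cd^{5-6/\gamma}+1/n$. So $\mathcal W_n(t)\to\mathcal W(t)$, and $E(t)\le E_0$ for every $t$.

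The equations hold up to the origin. For the mass equation this follows from $x(t,0)=0$. For the momentum equation, the test functions in [1, Remark 2.2] vanish at $r=0$. After cutting them off near $0$, all terms are dominated by $C(\rho+\rho u^2+P)r^2+C\rho xr$. This is integrable because $\int\rho xr\,dr=\mathcal W$.

It remains to bound $Y_n$ in each case.

**Case (b).** We have $Y_n(0)\le E_0+\Gamma_M(S)<S$. If $Y_n(t)=S$ at some time, (7.1) and (7.2) give $S\le E_n(0)+\Gamma_M(S)+1/n$. This is false for large $n$. So $Y_n<S$.

**Case (c).** By (Q3), $\mathcal W\le\frac35S_*^{-2/3}\,\mathcal U^{5/3}$. The preceding argument gives $Y_n<S_*$. It follows that $\mathcal W[\hat\rho\mathbf 1_{r<d}]\le\mathcal U[\hat\rho\mathbf 1_{r<d}]$. The region $r<d$ therefore contributes at least $-1/n$ to $\mathcal K_n+\mathcal U_n-\mathcal W_n$. Discard that region, let $n\to\infty$, and then let $d\to0$. This gives $E(t)\le E_0$.

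**Cases (a) and (d).** Fix $x_1>M_b$. Initially $z\ge\zeta:=\sqrt{2x/r}$ on $\{x>x_1\}$, because $x_n(0,\cdot)\le x_0$. This set initially lies in $r\ge2\delta_n$. While it stays in $r>\delta_n$, we have $g=\zeta^2/(2r)$ on it. The left side of (4.5), with $u=\zeta+k$, is then at most

$$
-\frac{\zeta}{2r}(\zeta+k-c)-\frac{2c\zeta}r+\frac{\zeta^2}{2r}\le0 .
$$

So $u>0$ on this set, and the set cannot move inward. By continuity,

$$
x_n(t,r)\le\max\{x_1,x_0(r)\}\quad\text{for all }t.
$$

In case (d), let $x_1\to0$. Then $x_n\le x_0$, so $Y_n$ is bounded. Dominated convergence gives $\mathcal W_n\to\mathcal W$, and hence the energy inequality.

In case (a), take $x_1<M_{\rm ch}$ and $R>0$ with $x_0(R)\le x_1$. By (7.2), (Q3) and $e\sim3\kappa\rho^{1/3}$,

$$
\mathcal W_n\le\mathcal W[\hat\rho\mathbf 1_{r<R}]+\frac{M^2}{2R}+\frac1n\le\lambda\,\mathcal U_n+C\quad\text{with }\lambda<1 .
$$

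Then (7.1) bounds $Y_n$. ∎

## 8. Collapse and continuation: proof of Theorem 3

**Local existence.** Use the approximations of §7, and suppose $Y_n(0)\le B$. While $Y_n\le B+3$, (7.2) gives $d=d(B,M)$ such that $r<d$ contributes at most $1$ to $\mathcal W_n$ for large $n$. During the same time,

$$
\Big|\frac d{dt}\,\tfrac12\int_d^\infty\frac{x^2}{r^2}dr\Big|\le Md^{-2}\sqrt{2M(B+3)} .
$$

Hence $Y_n\le B+2$ for a time $\tau(B,M)>0$, which we take nonincreasing in $B$. By §7 there is a finite-energy solution on $[0,\tau]$. Restart at the endpoint and repeat. This gives a solution with $E(t)\le E_0$ on $[0,T_c)$, where $T_c$ is the sum of the step lengths.

**Proof of (i).** If $T_c<\infty$, the step lengths tend to zero, so $E_0+\mathcal W\ge\mathcal K+\mathcal U$ is unbounded. The estimate above also applies to the solution itself, starting at any time, with the continuous function $Y=E_0+\mathcal W$. It rules out $\liminf_{t\uparrow T_c}\mathcal W<\infty$.

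Let $\gamma=4/3$. Suppose $x(t_i,d)\le x_1<M_{\rm ch}$ along some sequence $t_i\uparrow T_c$. As in case (a), $\mathcal W\le\lambda\,\mathcal U+C\le\lambda(E_0+\mathcal W)+C$ at these times, with $\lambda<1$. This contradicts $\mathcal W\to\infty$.

**The incoming energy stays bounded away from the origin.** Let $\psi=s_-^2/2$, so that $J=J^\psi\le0$. The function $J-uJ_u$ vanishes for $|u|\ge k$. Its $u$-derivative is $-uJ^{\psi''}$, which has the sign of $u$. Hence $J-uJ_u\le0$.

Take $\phi$ as in Lemma 8. By (4.3),

$$
e^{-x}\mathcal S[e^x\phi^2\psi]\le2\phi\phi'uH-\phi^2r^2\rho|J|+C\phi^2(1+H).
$$

The first term is positive only for $0<u<k$. There $uH\le C|J|$, by the mirror form of Lemma 5(iii). So the second term absorbs it if $\phi\rho$ exceeds a constant. Otherwise it is at most $C\phi k^3\le C\phi(1+\rho)\le C$.

Thus $G=1+\int e^x\phi^2H^\psi d\mu$ satisfies $G(t)\le G(0)e^{Ct}$, with $C=C(P,d,M)$. This inequality passes to the limit on each step and composes across restarts. It therefore holds on $[0,T_c)$.

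**Proof of (ii).** Suppose (1.2) fails for some $\alpha$. Since $s^2/2\le\psi+\Psi_\alpha+x/r$, we obtain

$$
\sup_{t<T_c}\int_{r>d}(u^2+e)\,d\mu<\infty\qquad\text{for every }d>0. \tag{8.1}
$$

As in Lemma 8, the equations now show that $x$ converges locally uniformly as $t\uparrow T_c$, and that $(\rho,\rho u)$ converges weakly. No mass is lost at infinity.

The limit is a datum with central mass $m_c$. It has $\mathcal E_\alpha<\infty$ by lower semicontinuity. Theorem 2 continues it globally. By Lemma 5(i), entropies can only drop at $T_c$, so the concatenation is an entropy solution across $T_c$.

**Proof of (iii).** Both pressure laws satisfy $e\ge3\kappa\rho^{1/3}-C$. For $M=M_{\rm ch}$, (Q3) gives

$$
\mathcal W\le\mathcal U[\rho\mathbf 1_{r<d}]+CM+M^2/(2d).
$$

The energy inequality then gives (8.1). By (i), the limit state is the point mass $M$ surrounded by vacuum. It continues as a stationary solution. ∎

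## 9. Proof of Theorem 4

Here $p<1/2$ and $1/\theta=6+2/p>7$. Use the approximations of §6. They satisfy $m_n>0$ and $x_n(0,\cdot)\ge x_0$.

Given a large $\Lambda$, choose $x_1\in(0,1]$ so small that initially $x^{1+2p}\ge2\Lambda r$ and $w\le-x^{-p}$ on $\{x<x_1\}$. This choice is independent of $n$.

We claim that the barrier $\zeta=-x^{-p}$ satisfies (4.4) wherever $x^{1+2p}\ge\Lambda r$. In the pipe this is clear, since $a=g=0$ and $\zeta_x>0$. For $r>\varepsilon_n$, put $b=x^{-p}$ and $V=\sqrt{x/r}\ge\sqrt\Lambda\,b$. With $u=-b-k$, condition (4.4) reads

$$
2c(b+k)\le V^2+pc\,\rho r^3b/x .
$$

If $k\le\nu V$ for a small fixed $\nu$, the term $V^2$ suffices. If $k>\nu V$, use $\rho\ge k^{1/\theta}/C$ to get

$$
\rho r^3b/x=\rho\,b^{7-1/\theta}V^{-6}\ge C^{-1}k\,(V/b)^{1/\theta-7}.
$$

In this case $b+k\le Ck$, so the second term suffices for large $\Lambda$. This proves the claim.

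While $x^{1+2p}\ge\Lambda r$ on $\{x<x_1\}$, Lemma 6 gives $u\le w\le-1$ there. So $f=\min(x,x_1)$ satisfies $f_t\ge f_r\ge0$, and the stronger initial inequality with $2\Lambda$ is retained. By continuity, the barrier holds for all time.

On $\{x<x_1\}$ we have $w<0$, so all terms in the escaping-energy estimate vanish there. The proof of Theorem 2 therefore applies with $\underline m=x_1$ and gives a global entropy solution. From $f_t\ge f_r$ we get $m(t)\ge\min\{x_1,x_0(t)\}>0$, where $x_0(t)$ is the initial mass within radius $t$.

For density, fix $\beta$ with $\frac12<\beta<\frac1{1+2p}$. On $r<d$, replace any finite-energy datum by

$$
\rho_0=\beta r^{\beta-3},\qquad u_0=-k(\rho_0)-r^{-\beta p}.
$$

Then $x_0=r^\beta$ there, and the hypotheses of the theorem hold. The inserted piece has finite energy, because $(3-\beta)\gamma<3$, $2p<1$ and $\beta>1/2$. Both the inserted and the removed pieces tend to zero in the stated norms as $d\to0$. ∎
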